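# Optimal play at a Markovian slot machine is almost always eventually periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-armed Futurity slot machine, like a pair of Parrondo's games, is driven by a Markov chain whose transitions depend on the arm pulled. Such machines are usually analyzed under random mixtures and periodic patterns. Is the best blind strategy a pattern? We consider a session of geometric length at any machine that forgets its initial state, with any number of states and arms. The answer is yes, after a finite opening, unless the continuation probability and the fees charged for the arms lie in a closed set of Hausdorff codimension at least one. Outside that set, one finite list of eventually periodic strategies contains every optimal strategy for every initial distribution. The theorem also applies to the fair two-armed Futurity, to long-run play at machines that visibly reset after each win, and to a conjecture of Bamón, Kiwi, Rivera-Letelier and Urzúa. For long-run blind play the analogous statement is false in this generality, and for generic finite machines it remains open.

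## 1. Introduction

The two-armed Futurity of Ethier and Lee (2010) has arms $A$ and $B$ and a single pointer. The pointer counts consecutive losses on either arm, and when it reaches $J$ the $J$ lost coins are refunded. Each arm can be made fair on its own. Answering a question of Pyke (2003), Ethier and Lee showed that the casino nevertheless profits from random mixtures of the arms, and from patterns whose length divides $J$. Liang and Chen (2023) extended this to all patterns when $J=2$.

A player has many other options, even if she is *blind*, that is, even if she ignores the outcomes. She may follow any infinite sequence of arms, and a casino that has checked patterns has not necessarily checked her best one. Is an optimal sequence periodic? Can it be found by a finite computation? What changes if she watches the outcomes?

For Parrondo's original games, the backward induction of Dinis (2008) singled out the pattern $ABABB$. For general machines the outlook is less encouraging. Blind play is an unobservable Markov decision problem, and Madani, Hanks and Condon (2003) proved that comparing its value with a given number is undecidable, even with discounting. Sondik (1978) identified the *finitely transient* policies, whose values are piecewise linear and can be computed exactly, but an optimal policy need not be of this kind.

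Our aim is to show that the bad cases are exceptional. Suppose that after each coup the player stays for another with probability $\gamma<1$, and that arm $a$ carries a fee $c_a$. Fix *any* machine that forgets its initial state exponentially fast. We prove that, for $(\gamma,c)$ outside a closed set of codimension at least one, every optimal strategy consists of an opening followed by a repeated pattern, and only finitely many such strategies occur. The transition probabilities need not be generic, and no convexity, monotonicity or smallness of $\gamma$ is assumed. This is Theorem 2, a consequence of a result for general analytic families (Theorem 1).

The closest earlier work concerns long-run averages. Hunt and Ott (1996) conjectured that optimal orbits of chaotic maps are periodic for almost every parameter. Contreras (2016) proved a topological version. Probabilistic versions were proved by Ding, Li and Zhang (2024), by Gao, Shen and Zhang (2025) for expanding circle maps, and by Hao, Koval and Li (2026) for Lipschitz functions on subshifts of finite type. These theorems perturb the reward in infinitely many directions, which would take us outside the class of finite machines. For a two-armed machine we need just two parameters.

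The proof uses a known principle: if few itineraries are possible, then a typical parameter keeps all of them away from a tie. See Bruin and Deane (2009) and Nogueira, Pires and Rosales (2018) for piecewise contractions, and Gao, Shen and Zhang (2025). The difficulty here is that the optimal policy is defined implicitly, and we have no useful bound on the number of its itineraries. We do without one. When the itineraries are numerous, a large fraction of all candidate ties must actually occur, and that is just as unlikely.

The answer does need a qualification. Pyke's question is about the long run. We treat the long run for a player who watches a machine that resets after each win (Theorem 5), but not for a blind player. Section 7 explains why.

## 2. Machines that forget

Let $\mathcal A$ be a set of $m\ge2$ arms, and let $(S,d)$ be a compact metric space, whose points we call *conditions*. Pulling arm $a$ in condition $x$ yields mean profit $\rho(x,a)$. The session then continues with probability $\beta(x,a)$, in condition $\tau_a x$. For a word $w=w_0\cdots w_{n-1}$ we put $|w|:=n$ and $\tau_w:=\tau_{w_{n-1}}\circ\cdots\circ\tau_{w_0}$.

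A *strategy* is a sequence $y=y_0y_1\cdots$ of arms. Its expected profit from condition $x$ is
$$
U(x,y):=\sum_{i=0}^\infty B_i\,\rho(x_i,y_i),
$$
where $x_0:=x$, $x_{i+1}:=\tau_{y_i}x_i$, $B_0:=1$ and $B_{i+1}:=B_i\beta(x_i,y_i)$. Randomized blind strategies are mixtures of these and do no better.

The data $\tau,\rho,\beta$ depend on a parameter $\theta$ in a connected open set $\Theta\subset\mathbf R^\ell$. We usually suppress $\theta$. Our first assumption is that the machine forgets.

**(F)** For each closed cube $K\subset\Theta$, the data are Lipschitz in $(x,\theta)\in S\times K$, and there are $C$ and $\kappa\in(0,1)$ such that, for all $\theta\in K$ and all words $w$,
$$
0<\beta\le\kappa,\qquad d(\tau_wx,\tau_wx')\le C\kappa^{|w|}d(x,x').
$$

The basic example is a machine with finitely many internal states, transition matrices $P_a$ and mean profit vectors $r_a$. Here $S$ is the simplex of distributions, $\tau_ax=xP_a$ and $\rho(x,a)=xr_a$. The contraction in (F) holds if, for some $k$, any two rows of any product of $k$ of the matrices have a positive entry in the same column. This covers the two-armed Futurity, Parrondo's capital-dependent and history-dependent games, and every machine with positive matrices.

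From now on $C$ denotes constants that may depend on the cube $K$, but not on $\theta\in K$, on words or on their lengths.

Changing the parameter one step at a time and summing a geometric series, we find that $\tau_wx$ is Lipschitz in $(x,\theta)$, uniformly in $w$. Hence $U(x,y)$ is Lipschitz in $(x,\theta)$, uniformly in $y$, and so is the value $V(x):=\max_yU(x,y)$. Define the *regret*
$$
R(x,a):=V(x)-\rho(x,a)-\beta(x,a)V(\tau_ax).
$$
Bellman's equation says that $\min_aR(x,a)=0$, and telescoping gives
$$
V(x)-U(x,y)=\sum_{i=0}^\infty B_iR(x_i,y_i).\tag{1}
$$
Thus $y$ is optimal from $x$ if and only if all its regrets vanish.

Call a word $w$ *$\varepsilon$-good at $\theta$* if there is an initial condition from which $R(x_i,w_i)\le\varepsilon$ for all $i<|w|$. Three properties are immediate.

- Subwords of $\varepsilon$-good words are $\varepsilon$-good, and the $0$-good words are the initial segments of optimal strategies.
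- The set of $\theta$ at which $w$ is $\varepsilon$-good is closed, because $S$ is compact.
- There is a constant $C_0>0$ such that, for $\theta,\theta'\in K$,
$$
w\text{ is $\varepsilon$-good at }\theta'\ \Longrightarrow\ w\text{ is $(\varepsilon+C_0|\theta-\theta'|)$-good at }\theta.\tag{2}
$$

The *depth* of $\theta$ is the least $n$ such that no two distinct $0$-good words of length $n+1$ have the same first $n$ letters. It is infinite if there is no such $n$.

If the depth is $n<\infty$, then every optimal strategy, from every initial condition, obeys one and the same rule
$$
y_{i+n}=\Phi(y_i,\ldots,y_{i+n-1}),\qquad i\ge0.\tag{3}
$$
So there are at most $m^n$ optimal strategies in all. Each has the form $uDDD\cdots$, with an opening $u$ and a pattern $D$ satisfying $|u|+|D|\le m^n$. For a finite machine, $V$ is then the maximum of finitely many linear functions.

## 3. Near ties

Some further assumption is needed, since two identical arms would make every strategy optimal. A left-infinite word $u=\cdots u_{-2}u_{-1}$ determines a condition $x_\theta(u)$, the unique point of $\bigcap_n\tau_{u_{-n}\cdots u_{-1}}(S)$. For strategies $y,y'$ with $y_0\ne y'_0$, define the *tie function*
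$$
\Delta_{u,y,y'}(\theta):=U(x_\theta(u),y)-U(x_\theta(u),y').
$$
The triples $(u,y,y')$ form a compact space, and by (F) this expression is continuous on it for each $\theta$. Our second assumption is that the family is nondegenerate.

**(N)** Every point of $\Theta$ has a complex neighborhood to which all tie functions extend holomorphically with a common bound, and no tie function vanishes identically on $\Theta$.

For the rest of this section, assume (F) and (N). Fix a closed cube $K\subset\Theta$ and a finite Borel measure $\nu$ on $K$ such that, for some $\sigma\in(0,1]$,
$$
\nu(\text{any ball of radius }s)\le Cs^{\ell-1+\sigma},\qquad s>0.\tag{4}
$$
Lebesgue measure is an example. Constants may now depend on $\nu$. The first lemma is a standard kind of estimate; Hochman (2014) uses a similar argument.

**Lemma 1.** *There is $\alpha>0$ such that $\nu\{|\Delta|\le\varepsilon\}\le C\varepsilon^\alpha$ for all tie functions $\Delta$ and all $\varepsilon>0$.*

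*Proof.* By Cauchy's estimates, the derivatives of each order of the tie functions are uniformly bounded on $K$.

We claim that there are $k\ge1$ and $\delta_0>0$ such that, at every point of $K$, every tie function has a partial derivative of order between $0$ and $k$ with modulus at least $\delta_0$. Otherwise, compactness and Montel's theorem would produce a tie function with zero Taylor series at some point of $K$. As $\Theta$ is connected, this would contradict (N).

We may assume that $\varepsilon$ is small. Put $t:=\sigma/4$ and $\varepsilon_j:=\varepsilon^{t^j}$, so that $\varepsilon=\varepsilon_0<\cdots<\varepsilon_k<\delta_0$. If $|\Delta(\theta)|\le\varepsilon$, let $j$ be the least index for which some derivative of order $j$ exceeds $\varepsilon_j$ in modulus at $\theta$. Then $1\le j\le k$. Hence $\theta$ lies in one of a bounded number of sets
$$
Z=\{|\varphi|\le s,\ |\partial_i\varphi|>s^t\},
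$$
where $\varphi$ is a derivative of $\Delta$ of order $j-1$ and $s=\varepsilon_{j-1}$.

Divide $K$ into congruent cubes of side between $s$ and $2s$, and consider one column of cubes in direction $i$. Divide its central axis into at most $Cs^{-t}$ segments of length at most $\delta_1s^t$, where $\delta_1$ is a small constant.

Suppose a segment contains the center of a cube that meets $Z$. The bound on second derivatives gives $|\partial_i\varphi|\ge s^t/2$ throughout the segment. At the center of any cube that meets $Z$ we have $|\varphi|\le Cs$. So all such centers on this segment lie in an interval of length $Cs^{1-t}$, and there are at most $Cs^{-t}$ of them.

Altogether, $Z$ meets at most $Cs^{-(\ell-1)-2t}$ cubes. By (4),
$$
\nu(Z)\le Cs^{\sigma-2t}=Cs^{\sigma/2}\le C\varepsilon^{t^{k-1}\sigma/2}.\qquad\square
$$

An *$n$-fork* is a pair of words $(uv,uv')$ such that $|u|,|v|,|v'|\ge n$ and $v,v'$ begin with different letters. We say that it is *active at $\theta$* if both words are $\kappa^n$-good at $\theta$, possibly from different initial conditions.

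**Lemma 2.** *There is $\eta>0$ such that, for every $n\ge1$ and every $n$-fork,*
$$
\nu\{\theta:\text{the fork is active at }\theta\}\le Ce^{-\eta n}.
$$

*Proof.* Extend $u$ to a left-infinite word $\bar u$, and extend $v,v'$ to strategies $y,y'$, in some way that does not depend on $\theta$. Suppose the fork is active at $\theta$, with $uv$ being $\kappa^n$-good from $x$.

The first $n$ regrets of $y$ from $\tau_ux$ are at most $\kappa^n$, and $B_i\le\kappa^i$. So (1) gives
$$
0\le V(\tau_ux)-U(\tau_ux,y)\le C\kappa^n.
$$
Both $\tau_ux$ and $z:=x_\theta(\bar u)$ belong to $\tau_u(S)$, which has diameter at most $C\kappa^n$. Hence $|V(z)-U(z,y)|\le C\kappa^n$.

The same holds for $y'$, so $|\Delta_{\bar u,y,y'}(\theta)|\le C\kappa^n$. Apply Lemma 1 and take $\eta:=\alpha\log(1/\kappa)$. $\square$

## 4. The periodicity theorem

**Theorem 1.** *Assume* (F) *and* (N). *The set $E$ of parameters of infinite depth is closed in $\Theta$ and has Hausdorff dimension at most $\ell-1$. Moreover, for each closed cube $K\subset\Theta$ there are $C,\zeta>0$ such that*
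$$
\operatorname{Leb}\{\theta\in K:\text{the depth of $\theta$ exceeds }n\}\le Ce^{-\zeta n},\qquad n\ge1.
$$

*Remark.* The dimension bound cannot be improved. For a two-armed machine with one internal state, every strategy is optimal on the hyperplane of parameters where the arms have equal mean profits.

*Proof of Theorem 1.* The depth exceeds $n$ if and only if two distinct $0$-good words of length $n+1$ share their first $n$ letters. This is a closed condition on $\theta$, so $E$ is closed.

Fix $K$, and let $E_n$ be the set of $\theta\in K$ at which some $n$-fork is active. By trimming the words we may always take $|u|=|v|=|v'|=n$. It follows that the sets $E_n$ are closed and decreasing. Since $0$-good words extend to the right, $E_n$ contains every $\theta\in K$ of depth greater than $n$. We will show that, for every $\nu$ satisfying (4), there is $\zeta>0$ with
$$
\nu(E_n)\le Ce^{-\zeta n}.\tag{5}
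$$

This suffices. Taking $\nu$ to be Lebesgue measure gives the tail bound. If $E\cap K$ had dimension greater than $\ell-1$, then by Frostman's lemma [Mattila (1995), Theorem 8.8] it would carry a nonzero measure satisfying (4), contrary to (5). Finally, countably many cubes cover $\Theta$.

*Choosing a scale.* Let $\eta$ be as in Lemma 2 and put $\varepsilon:=\eta/36$. Fix integers $M\ge2$ and $I$ such that
$$
\frac{\ell\log(1/\kappa)}M\le\frac\eta4,\qquad I\varepsilon>\log m.\tag{6}
$$
Let $k_0$ be any integer with $\kappa^{k_0}\le1/2$, and put $k_i:=(3M)^ik_0$.

Let $G_k(\theta)$ be the nonempty set of words of length $k$ that are $\kappa^k$-good at $\theta$, and define
$$
h_i(\theta):=k_i^{-1}\log|G_{k_i}(\theta)|\in[0,\log m].
$$
By (6), this quantity cannot drop by more than $\varepsilon$ at each of $I$ successive steps. Therefore $E_{k_I}$ is the union of the Borel sets
$$
F_i:=\{\theta\in E_{k_I}:h_{i+1}(\theta)\ge h_i(\theta)-\varepsilon\},\qquad 0\le i<I.
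$$
Fix $i$, and write $k:=k_i$ and $n:=Mk$. Then $k_{i+1}=3n$ and $\kappa^n\le\kappa^k/2$.

*A common vocabulary.* Partition $K$ into at most $C\kappa^{-\ell k}$ Borel cells of diameter at most $\kappa^k/(2C_0)$, and fix a cell $\Lambda$. Let $W$ be the set of words of length $k$ that are $(\kappa^k/2)$-good at some point of $\Lambda$. For every $\theta\in\Lambda$ we have two facts.

(a) $W\subset G_k(\theta)$, by (2).

(b) Every word that is $\kappa^n$-good at $\theta$, and whose length is a multiple of $k$, is a concatenation of members of $W$.

Let $\omega:=|W|^M$ be the number of such concatenations of length $n$. We bound $\nu(F_i\cap\Lambda)$ in two ways, according to the size of $\omega$.

*Case 1: $\omega<2e^{6\varepsilon n}$.* Since $F_i\subset E_n$, at each $\theta\in F_i\cap\Lambda$ some $n$-fork with $|u|=|v|=|v'|=n$ is active. By (b), it belongs to a list of at most $\omega^3$ forks that does not depend on $\theta$. Lemma 2 gives
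$$
\nu(F_i\cap\Lambda)\le8e^{18\varepsilon n}\cdot Ce^{-\eta n}=8Ce^{-\eta n/2}.
$$

*Case 2: $\omega\ge2e^{6\varepsilon n}$.* Let $\mathcal L$ be the set of ordered pairs of concatenations of length $3n$ that agree in their first $n$ letters but not in their first $2n$. Every member of $\mathcal L$ is an $n$-fork, and $|\mathcal L|\le\omega^5$.

Let $\theta\in F_i\cap\Lambda$. By the definition of $F_i$ and by (a),
$$
|G_{3n}(\theta)|\ge e^{-3\varepsilon n}|G_k(\theta)|^{3M}\ge e^{-3\varepsilon n}\omega^3.
$$
The members of $G_{3n}(\theta)$ are $\kappa^n$-good. By (b) they are concatenations, so they have at most $\omega$ different prefixes of length $n$. By the Cauchy–Schwarz inequality, the number of ordered pairs of them that agree in their first $n$ letters is at least
$$
|G_{3n}(\theta)|^2/\omega\ge e^{-6\varepsilon n}\omega^5.
$$
At most $\omega^4\le\frac12e^{-6\varepsilon n}\omega^5$ of these pairs agree in their first $2n$ letters. Hence at least $\frac12e^{-6\varepsilon n}\omega^5$ members of $\mathcal L$ are active at $\theta$.

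Integrating this count over $F_i\cap\Lambda$ and using Lemma 2, we obtain
$$
\tfrac12e^{-6\varepsilon n}\omega^5\,\nu(F_i\cap\Lambda)\le\omega^5\cdot Ce^{-\eta n}.
$$
The unknown factor $\omega^5$ cancels, leaving $\nu(F_i\cap\Lambda)\le2Ce^{-\eta n/2}$.

*Conclusion.* By (6), the number of cells is at most $Ce^{\eta n/4}$. So $\nu(F_i)\le Ce^{-\eta n/4}\le Ce^{-\eta k_0/4}$, and summing over $i$ gives
$$
\nu(E_{(3M)^Ik_0})\le CIe^{-\eta k_0/4}.
$$
The constants $C$, $M$ and $I$ do not depend on $k_0$, and the sets $E_n$ decrease. This proves (5). $\square$

For a finite machine, estimate (5) also answers the question about computation. Take a net of the simplex with mesh a small multiple of $\kappa^n$. From each of its points, and for each word of length $2n$, compute the regrets to within $\kappa^n/4$. A horizon of $O(n)$ coups gives $V$ to the required accuracy. Keep a word if, from some point of the net, all its computed regrets are at most $\kappa^n/2$.

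This takes $e^{O(n)}$ arithmetic operations. Every $0$-good word of length $2n$ is kept, and every word kept is $\kappa^n$-good. If no two kept words form an $n$-fork, as is the case whenever $\theta\notin E_n$, then they determine a valid rule (3).

Now try $n=1,2,\ldots$ in turn. For $\theta$ uniform on $K$, this procedure produces a finite list containing all optimal strategies in more than $t$ operations with probability at most $Ct^{-\zeta'}$, for some $\zeta'>0$.

## 5. Fees and the two-armed Futurity

Assumption (N) is easy to check when the continuation probability is one of the parameters. Fix Lipschitz maps $\tau_a$ that satisfy the contraction in (F), and Lipschitz functions $\rho_0$ and $\beta_0$ with $0<\beta_0\le1$. For $\gamma\in(0,1)$ and fees $c\in\mathbf R^m$, put
$$
\rho(x,a):=\rho_0(x,a)-c_a,\qquad\beta(x,a):=\gamma\beta_0(x,a).\tag{7}
$$
The case $\beta_0=1$ is a session of geometric length.

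**Theorem 2.** *For every such machine, the conclusions of Theorem 1 hold with $\theta=(\gamma,c)$. In particular, outside a closed subset of $(0,1)\times\mathbf R^m$ of Hausdorff dimension at most $m$, there are only finitely many optimal strategies over all initial conditions, and each is eventually periodic.*

*Remark.* With two arms, the same proof works with $c_B=0$. The exceptional pairs $(\gamma,c_A)$ then have dimension at most one.

*Proof of Theorem 2.* Assumption (F) is clear. A tie function is a power series in $\gamma$ whose coefficients are affine in $c$ and bounded by $C(1+|c|)$. So it is holomorphic for $|\gamma|<1$ and $c\in\mathbf C^m$, with the required bounds.

Put $x:=x_\theta(u)$, which does not depend on $\theta$. The constant term of the series is
$$
\rho_0(x,y_0)-\rho_0(x,y'_0)-c_{y_0}+c_{y'_0}.
$$
This is not identically zero in $c$, because $y_0\ne y'_0$. Hence (N) holds. $\square$

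Pyke's casino cannot choose its fees, because it has advertised that both arms are fair. For the Futurity we can vary the losing probabilities $q_A$ and $q_B$ instead.

Let $x$ be the distribution of the pointer on $\{0,\ldots,J-1\}$. A pull of arm $a$ moves the pointer to $0$ with probability $1-q_a$ and otherwise advances it by $1$ modulo $J$. Arm $a$ is fair when its mean payout, apart from the refund, is $1-Jf(q_a)$, where
$$
f(q):=\frac{(1-q)q^J}{1-q^J}
$$
[Ethier and Lee (2010), Section 6]. For fair arms and a geometric session, therefore,
$$
\rho(x,a)=J[q_ax(J-1)-f(q_a)],\qquad\beta=\gamma.
$$

**Theorem 3.** *For each $J\ge2$, the conclusions of Theorem 1 hold for the two-armed Futurity with fair arms, with $\theta=(\gamma,q_A,q_B)\in(0,1)^3$.*

*Proof.* The map $\tau_a$ contracts the $\ell^1$ distance by the factor $q_a$, so (F) holds. With $\delta_j$ denoting the point mass at $j$,
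$$
x_\theta(u)=\sum_{k=0}^\infty(1-q_{u_{-k-1}})\,q_{u_{-k}}\cdots q_{u_{-1}}\,\delta_{k\bmod J}.
$$
The later conditions have the same form. So the tie functions are holomorphic on the unit polydisc, and uniformly bounded on its compact subsets.

Suppose one of them vanishes identically, say with $y_0=A$ and $y'_0=B$. Setting $\gamma=0$ gives
$$
(q_A-q_B)\,x_\theta(u)(J-1)=f(q_A)-f(q_B).
$$
Divide by $q_A-q_B$ and let both probabilities tend to $q$. The left side tends to $f(q)/q$ and the right side to $f'(q)$. But $f'(q)-f(q)/q=(J-1)q^{J-1}+O(q^J)$ is not identically zero. Hence (N) holds. $\square$

## 6. A fixed continuation probability

One can also fix $\gamma$, at the price of finitely many more parameters. We illustrate this in a setting where the question has been asked explicitly.

Let $Tx:=mx\pmod1$, let $\psi$ be a Lipschitz function on the circle, and consider the map $(x,s)\mapsto(Tx,\gamma s+\psi(x))$ of the cylinder. The upper boundary of its attractor is the graph of $V$ for the machine
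$$
S=[0,1],\qquad\tau_ax=\frac{x+a}m,\qquad\rho(x,a)=\psi(\tau_ax),\qquad\beta=\gamma,
$$
with arms $a=0,\ldots,m-1$. When $y$ is eventually periodic, the graph of $U(\cdot,y)$ is an arc of the unstable manifold of a periodic orbit.

Bamón, Kiwi, Rivera-Letelier and Urzúa (2006) studied these attractors. Their conjecture, as stated by Lopes and Oliveira (2018), is that for each fixed $\gamma$ and $C^1$-generic $\psi$ the boundary is formed from finitely many such arcs. Lopes and Oliveira proved this under a twist condition and a combinatorial condition.

**Theorem 4.** *Fix $m\ge2$ and $\gamma\in(0,1)$. There are trigonometric polynomials $\psi_1,\ldots,\psi_\ell$ such that, for every Lipschitz $\psi$, the conclusions of Theorem 1 hold for the family $\psi+\sum_j\theta_j\psi_j$, $\theta\in\mathbf R^\ell$. For each $1\le r\le\infty$ and all $\psi$ in an open dense subset of $C^r$, the boundary is the upper envelope of finitely many arcs of unstable manifolds of periodic orbits.*

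*Proof.* Take $x_0\in S$ and strategies $y,y'$ with $y_0\ne y'_0$. Regard the resulting conditions $x_i,x'_i$ as points of the circle, and put
$$
\mu:=\sum_{i\ge0}\gamma^i\delta_{x_{i+1}},\qquad\mu':=\sum_{i\ge0}\gamma^i\delta_{x'_{i+1}}.
$$

We claim that $\mu\ne\mu'$. The points $x_1$ and $x'_1$ are distinct preimages of $x_0$. If $\mu=\mu'$, then $x'_1=x_{i+1}$ for some $i\ge1$, so $x_0=x_i$. Then $x_0$ is periodic, and $x_1=T^{i-1}x_0$ lies on its orbit. By symmetry so does $x'_1$. This is impossible, because $T$ is injective on a periodic orbit.

Thus some trigonometric polynomial has different integrals against $\mu$ and $\mu'$. The same polynomial works for all nearby triples $(x_0,y,y')$. By compactness, finitely many polynomials $\psi_1,\ldots,\psi_\ell$ serve for all triples. Every tie function is then a nonconstant affine function of $\theta$, with uniformly bounded coefficients, and Theorem 1 applies.

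It follows that functions of finite depth are dense in $C^r$. They also form an open set. Indeed, regrets depend continuously on $\psi$ in the supremum norm, so having depth greater than $n$ is a closed condition. $\square$

## 7. The long run

A Futurity player can see when she wins, and a win resets the pointer. Consider a general machine of this kind whose internal state is hidden.

Fix $N\times N$ matrices $Q_a$ with positive entries and row sums at most $1$, vectors $r_a$, and a distribution $\pi$. When arm $a$ is pulled in internal state $i$, the player loses and the machine moves to $j$ with probability $\gamma Q_a(i,j)$. Otherwise she wins, and the machine restarts from $\pi$. Her mean profit on the coup is $r_a(i)-c_a$, plus a bonus $b$ if she wins. The machine starts from $\pi$. She observes her wins and losses and may use them in any way.

**Theorem 5.** *For Lebesgue-almost every $(\gamma,c,b)\in(0,1)\times\mathbf R^m\times\mathbf R$, there is an eventually periodic sequence $y$ with the following property. The strategy that plays $y$, starting it afresh after each win, maximizes the long-run expected profit per coup. In fact, its expected profit over any number of coups is within a constant of the best possible.*

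*Proof.* Let $x$ be the conditional distribution of the internal state, and put
$$
\tau_ax:=\frac{xQ_a}{xQ_a\mathbf1},\qquad\beta_0(x,a):=xQ_a\mathbf1,\qquad\rho_0(x,a):=xr_a.
$$
Positive matrices strictly contract Hilbert's projective metric [Seneta (2006), Chapter 3]. The maps $\tau_a$ are Lipschitz and send the simplex into a compact part of its interior, where that metric is comparable to the $\ell^1$ distance. So Theorem 2 applies to (7). Write $V_{\gamma,c}$ for the value and $E$ for the exceptional set.

For fixed $(\gamma,c)$, the function $g\mapsto-V_{\gamma,c+g\mathbf1}(\pi)$ has difference quotients between $1$ and $1/(1-\gamma)$. So each $b$ determines a unique $g$ with
$$
b=-V_{\gamma,c+g\mathbf1}(\pi),
$$
and this $g$ depends continuously on $(\gamma,c,b)$.

Since $E$ is null, for almost every $(\gamma,c)$ the set of $g$ with $(\gamma,c+g\mathbf1)\in E$ is null. The corresponding values of $b$ form a Lipschitz image of that set, which is also null. Thus $(\gamma,c+g\mathbf1)\notin E$ for almost every $(\gamma,c,b)$. For such parameters, let $y$ be optimal from $\pi$ in the problem with fees $c+g\mathbf1$. It is eventually periodic.

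Put $H:=V_{\gamma,c+g\mathbf1}+b$, so that $H(\pi)=0$. With $\beta=\beta(x,a)$, the inequality $R(x,a)\ge0$ reads
$$
g+H(x)\ge xr_a-c_a+(1-\beta)b+\beta H(\tau_ax)+(1-\beta)H(\pi).
$$
The right side is the mean profit of the coup plus the expected value of $H$ after it. Equality holds at every coup when $y$ is played and restarted after each win.

Summing over $n$ coups, we see that every strategy earns at most $ng+2\max|H|$ in expectation, while this one earns at least $ng-2\max|H|$. $\square$

For a blind player, the long-run analogue of Theorem 2 is false. Take two arms, let the condition be the history of past pulls, and give histories that first differ $k$ pulls ago the distance $2^{-k}$. At each coup, for every $k\ge1$, charge $2^{-k}$ unless the last $k$ pulls form a subword of the Thue–Morse sequence $ABBABAAB\cdots$. This machine satisfies the hypotheses of Theorem 2. The Thue–Morse strategy incurs no charges in the long run and uses the two arms equally often.

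Consider an eventually periodic strategy, and let $\lambda_k$ be the frequency of its windows of length $k$ that are charged. Some $\lambda_k$ is positive, because the Thue–Morse sequence contains no cube.

That sequence also avoids $AAA$, $AABAA$, $ABABA$ and their complements. In a word that avoids these, successive doubled letters are $2$ or $4$ places apart. Such a word splits, apart from its end letters, into blocks $AB$ and $BA$. Cutting the strategy inside each charged window of length $5$ therefore leaves pieces in which the numbers of $A$s and $B$s differ by at most $4$. So the frequencies of the arms differ by at most $4\lambda_5$.

The long-run advantage of this strategy over Thue–Morse is thus at most
$$
2|c_A-c_B|\lambda_5-\sum_{k\ge1}2^{-k}\lambda_k,
$$
which is negative whenever $|c_A-c_B|<1/64$. On this open set of fees, no eventually periodic strategy is optimal in the long run. Yet for almost all of these fees and almost all $\gamma$, every optimal strategy for a session is eventually periodic.

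The example has infinite memory and is far from generic. It remains possible that a pattern is the best long-run blind strategy at almost every finite machine, when the transition matrices are varied as well as the fees. We have not proved this. Our argument uses $\gamma<1$ to express a tie through two convergent series that can be compared by their first terms, and that step is unavailable in the long run.
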